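\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cann}{can}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\dlog}{d\log}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bW}{\overline{W}}
\newcommand{\bK}{\overline{K}}
\newcommand{\bTR}{\overline{\mathrm{TR}}{}}
\newcommand{\Zcyc}{\ZZ_p^{\mathrm{cyc}}}
\newcommand{\dRW}{de\thinspace Rham-Witt}

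\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{On the de\thinspace Rham-Witt complex over regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. Hesselholt and Madsen computed topological restriction homology with $\ZZ/p^v$-coefficients, in terms of the absolute \dRW\ complex, for smooth algebras over a complete discrete valuation ring containing the $p^v$-th roots of unity. We carry out this computation for every $p$-torsion-free regular ring which contains these roots of unity and is $F$-finite modulo~$p$. The special fiber may have arbitrary singularities and multiplicities. The \dRW\ complex, with the Bott element freely adjoined, injects into $\TR$. The cokernel is a sum of explicit groups of \dRW\ forms, and it depends only on the reduced special fiber. The injectivity holds for all $p$-torsion-free $F$-smooth rings, a class containing both regular and perfectoid rings, and modulo~$p$ the \dRW\ complex injects even in the absence of roots of unity.
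\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and $v \geq 1$ is an integer. For a $\ZZ_{(p)}$-algebra $A$, there is a canonical map
\[
W_n\Omega^*_A \rightarrow \TR^n_*(A)
\]
from the absolute \dRW\ complex to topological restriction homology \cite{HM04}. Since $\TR$ is the input to trace computations of algebraic $K$-theory, one wants to know how much of the target is accounted for by the source. For regular $\FF_p$-algebras the map is an isomorphism of pro-groups \cite{Hes96}. In mixed characteristic, Hesselholt and Madsen found the answer for complete discrete valuation rings with perfect residue field \cite{HM03} and, using work of Geisser and Hesselholt \cite{GH06}, for smooth algebras over them \cite{HM04}. Hesselholt \cite{Hes06} and Davis and Patchkoria \cite{DP} studied the infinitely ramified case. The purpose of this paper is to give the answer for regular rings, with no hypothesis on the singularities of the special fiber.

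The main result is Theorem~\ref{main}. Its proof rests on a periodicity statement, Theorem~\ref{periodicity}, and a degeneration statement, Theorem~\ref{degeneration}. These two hold for all $p$-torsion-free rings which are $F$-smooth in the sense of Bhatt and Mathew (Definition~\ref{F-smooth}). Regular rings, perfectoid rings, and smooth algebras over perfectoid rings are $F$-smooth. We state the three theorems in the order in which they are proved.

The $p$-completion of $\TR^n(A)$ has a motivic filtration, which is recalled in Section~\ref{filtration section}. We write $\WW_n(i)(A)[2i]$ for its $i$-th graded piece, so there is a \emph{motivic spectral sequence}
\begin{equation} \label{ss}
E_2^{q,i} = H^q(\WW_n(i)(A)/p^v) \Longrightarrow \TR^n_{2i-q}(A;\ZZ/p^v).
\end{equation}
Let $v_1 \in H^0(\ZZ/p(p-1)(\ZZ_p))$ be the syntomic class of \cite{BM23}, and let $\WW_n(i)/(p,v_1)$ be the cone of $v_1\colon \WW_n(i-p+1)/p \to \WW_n(i)/p$.

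\begin{maintheorem} \label{periodicity}
Let $A$ be a $p$-torsion-free $F$-smooth $\ZZ_{(p)}$-algebra. Let $Z \subseteq \Spec A/p$ be the zero set of a finitely generated ideal, and let $\delta \geq 0$ be such that $H^j_Z(A/p) = 0$ for $j < \delta$. Then the restriction map
\[
R\colon H^q_Z\big(\WW_{n+1}(i)/(p,v_1)\big) \rightarrow H^q_Z\big(\WW_{n}(i)/(p,v_1)\big)
\]
is zero for all $n \geq 1$ and all $q \leq i-p+\delta$.
\end{maintheorem}

A bar will indicate coefficients in $\ZZ/p^v$. Thus $\bTR^n_q(A) = \TR^n_q(A;\ZZ/p^v)$, $\bK_q(A) = K_q(A;\ZZ/p^v)$, and $\bW_n\Omega^q_A = W_n\Omega^q_A \otimes \ZZ/p^v$. We say that $A$ \emph{contains $\zeta_{p^v}$} if a root $\zeta$ of the $p^v$-th cyclotomic polynomial has been chosen in $A$. It gives a Bott element $\beta \in \bK_2(A)$, and we set
\begin{equation} \label{def R}
\cR^q_n(A) := \bTR^n_{q+3}(A) \Big/ \Big(\text{image of } \bW_n\Omega^{q+3}_A \; + \; \beta\, \bTR^n_{q+1}(A)\Big).
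\end{equation}

\begin{maintheorem} \label{degeneration}
Let $A$ be a $p$-torsion-free $F$-smooth $\ZZ_{(p)}$-algebra. The following hold in the category of pro-abelian groups.
\begin{enumerate}
\item \label{deg mod p} For $v=1$, the spectral sequence \eqref{ss} degenerates, and $W_\bullet\Omega^*_A/p \to \TR^\bullet_*(A;\ZZ/p)$ is injective.
\item \label{deg roots} If $A$ contains $\zeta_{p^v}$, then \eqref{ss} degenerates, $\beta$ acts injectively on $\bTR^\bullet_*(A)$, and for every $m$ there is an exact sequence
\[
0 \to \bigoplus_{s \geq 0} \bW_\bullet\Omega^{m-2s}_A \cdot \beta^s \to \bTR^\bullet_m(A) \to \bigoplus_{s \geq 0} \cR^{m-3-2s}_\bullet(A) \to 0.
\]
\end{enumerate}
\end{maintheorem}

It remains to compute $\cR^q_\bullet(A)$. For regular $A$ the answer is expressed in terms of the reduced special fiber $Y = (\Spec A/p)_{\mathrm{red}}$. In words, it consists of the \dRW\ forms on the normalization of $Y$ which, in codimension one, have logarithmic poles whose residues add up to zero. Here is the precise definition.

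\begin{definition} \label{def V}
A reduced $F$-finite noetherian $\FF_p$-scheme $Y$ is \emph{mild} if its normalization $\nu\colon \widetilde{Y} \to Y$ is regular and there is a regular closed subscheme $D \subseteq Y$, possibly empty, such that $\nu$ is an isomorphism over $U = Y \setminus D$ and $\widetilde{D} = \nu^{-1}(D)_{\mathrm{red}}$ is a regular divisor. Let $j\colon U \to Y$ be the inclusion. We let
\[
\cV^q_\bullet \subseteq j_* \bW_\bullet\Omega^q_U
\]
be the pro-sheaf of forms which can locally be written as
\[
a + \dlog[\pi] \cdot b, \qquad a \in \nu_*\bW_\bullet\Omega^q_{\widetilde{Y}}, \quad b \in \nu_*\bW_\bullet\Omega^{q-1}_{\widetilde{Y}}, \quad \Tr_{\widetilde{D}/D}(b|_{\widetilde{D}}) = 0.
\]
Here $\pi$ is a local equation of $\widetilde{D}$, whose choice does not matter, and the trace is recalled after Proposition~\ref{char p}. Kernels and images are formed among pro-sheaves.
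\end{definition}

Suppose $A$ is regular and $p$-torsion-free, and $A/p$ is $F$-finite. Then $Y$ is excellent and locally equidimensional. Hence it has a mild open subset $Y^\circ$ whose complement has codimension at least two in~$Y$.

\begin{maintheorem} \label{main}
Let $A$ be a $p$-torsion-free regular noetherian $\ZZ_{(p)}$-algebra which contains $\zeta_{p^v}$ and for which $A/p$ is $F$-finite. Let $Y^\circ$ be as above. For every $m$ there is an exact sequence of pro-abelian groups
\[
0 \to \bigoplus_{s \geq 0} \bW_\bullet\Omega^{m-2s}_A \cdot \beta^s \to \TR^\bullet_m(A;\ZZ/p^v) \to \bigoplus_{s \geq 0} H^0(Y^\circ, \cV^{m-3-2s}_\bullet) \to 0.
\]
If $Y$ is regular in codimension one, then $H^0(Y^\circ,\cV^q_\bullet)$ can be replaced by $H^0(Y_{\mathrm{reg}}, \bW_\bullet\Omega^q)$.
\end{maintheorem}

\begin{example}
If $Y$ is regular, the right-hand term is $\bigoplus_s \bW_\bullet\Omega^{m-3-2s}_Y$. Suppose moreover that $A$ is smooth over a complete discrete valuation ring with perfect residue field. Then this is the description of $\bTR^\bullet_*(A)$ which one gets from the logarithmic formula of \cite[Theorem~E]{HM04} and the localization sequence. In that language, $\omega \in \bW_\bullet\Omega^q_Y$ corresponds to $\beta$ times a logarithmic $(q+1)$-form with residue~$\omega$.
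\end{example}

\begin{example}
In general, logarithmic forms on $A$ do not have enough residues. Let $k$ be algebraically closed of characteristic $p$, let $\varpi$ be a uniformizer of $\mathcal{O} = W(k)[\zeta_p]$, and let $f \in \mathcal{O}[x,y,z]$ be a cubic form whose reduction defines an ordinary elliptic curve $E$. The ring $A = \mathcal{O}[x,y,z]/(f-\varpi)$ is regular, and $Y$ is the cone over $E$. Forms with logarithmic poles along $\varpi$ have residues in the image of $W_\bullet\Omega^*_Y$. A generator of $H^0(E,W\Omega^1_E)$ pulls back to a section of $\bW_\bullet\Omega^1$ over $Y_{\mathrm{reg}}$ which is not in that image. Indeed, at level one it is non-zero and homogeneous of degree zero, whereas $\Omega^1_Y$ lies in positive degrees. By Theorem~\ref{main}, this section nevertheless contributes to $\TR^\bullet_4(A;\ZZ/p)$.
\end{example}

\begin{remark}
The noetherian hypothesis matters in Theorem~\ref{main}, which says in particular that $\cR^{-1}_\bullet(A) = 0$. For the perfectoid ring $A = \ZZ_p[\zeta_{p^\infty}]^\wedge$, the $W_n(A)$-module $\TR^n_2(A;\ZZ_p)$ is free on a class $\alpha_n$ with $\beta = ([\zeta_{p^n}]-1)\alpha_n$; see \cite{DP}. So $\cR^{-1}_1(A) = A/(\zeta_p-1)$, and $\alpha_n$ restricts to the non-zero element $(\zeta_p-1)/(\zeta_{p^n}-1)$ of this group for every $n$.
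\end{remark}

The closest earlier result which applies to all regular rings is due to Bhatt and Mathew \cite{BM23}. They compare the syntomic complexes of $F$-smooth rings with $p$-adic vanishing cycles. They point out that this computes the graded pieces of $\TC$ rather than $\TC$ itself, and they ask for a direct connection with \cite{HM03,HM04,GH06}. Theorem~\ref{periodicity} is a version of their $v_1$-periodicity for $\TR$, with supports. Its proof follows their method, which plays the Segal conjecture against the vanishing of the canonical map, as in work of Hahn and Wilson \cite{HW22}. The passage from $C_p$ to $C_{p^n}$ is a graded form of a theorem of Tsalidis \cite{Tsa98}. The motivic filtration on $\TR^n$, and its relation to the relative \dRW\ complex, have been studied by Andriopoulos \cite{And24}, among others. The pro-sheaves $\cV^q_\bullet$ are modeled on the logarithmic Hodge-Witt sheaves used by Sato \cite{Sat07} for normal crossing varieties, and the residue map of Section~\ref{K section} is modeled on that of Bloch and Kato \cite{BK86}.

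We indicate how Theorem~\ref{main} is deduced. One cannot simply pass to generic points: forms on $A$ can be supported at a closed point, and Gersten injectivity with finite coefficients fails for ramified regular local rings \cite{Fel26}. The supports in Theorem~\ref{periodicity} show, however, that the quotient $\cR^q_\bullet$ is determined in codimension one on $Y$. We compute its $K$-theoretic counterpart using localization sequences, which Theorem~\ref{degeneration} breaks into short exact sequences. We then return to $\TR$ by applying the result to the regular ring $A[[t]]$, using Hesselholt's description of $\TR$ as curves on $K$-theory.

The following is not settled by our methods.

\begin{question}
Let $A$ be a regular $\ZZ_{(p)}$-algebra which does not contain $\zeta_{p^v}$, where $v \geq 2$. Does \eqref{ss} still degenerate as a spectral sequence of pro-groups?
\end{question}

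\begin{notation}
A bullet indicates a pro-object with respect to the restriction maps $R$. From Section~\ref{prelim section} on, the spectra $\THH$, $\TC^-$, $\TP$, $\TC$ and $\TR^n$ are $p$-completed. Complexes are indexed cohomologically, and for a complex or a spectrum $M$ we write $M/p^v$ for the cone of $p^v$. Homotopy classes mod $p^v$ are used only as operators, through a fixed unital pairing on the Moore spectrum. We ignore signs in boundary maps, since they do not affect any of the subgroups considered.
\end{notation}

\section{Preliminaries} \label{prelim section}

This section collects the results which we quote from the literature, along with two lemmas.

We call a $\ZZ_{(p)}$-algebra $A$ \emph{quasisyntomic} if it is $p$-torsion-free and $L_{A/\ZZ}/p$ has Tor-amplitude in $[-1,0]$ over $A/p$. The invariants of $A$ recalled next depend only on its $p$-completion. Put $\Zcyc = \ZZ_p[\zeta_{p^\infty}]^\wedge$. Let $\cB$ be the class of $p$-torsion-free quasiregular semiperfectoid rings which admit a map from $\Zcyc$. It is a basis for the quasisyntomic topology, and we extend sheaves of complexes or spectra from $\cB$ to all quasisyntomic rings by descent, without change of notation.

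For $S \in \cB$, the homotopy groups of $\THH(S)$, $\TC^-(S)$ and $\TP(S)$ are $p$-torsion-free and lie in even degrees \cite[Section~7]{BMS19}. On these spectra the motivic filtration is $\Fil^i = \tau_{\geq 2i}$. One sets
\begin{gather*}
\Fil^i \TC = \fib(\cann - \varphi\colon \Fil^i\TC^- \to \Fil^i\TP), \\
\ZZ_p(i) = \gr^i\TC[-2i], \qquad \cN^j = \gr^j\THH[-2j].
\end{gather*}

\begin{proposition}[{\cite[Remark~5.5.8]{BL22}, \cite[Proposition~7.8]{BMS19}}] \label{N facts}
Let $A$ be quasisyntomic. All exterior powers below are $p$-completed.
\begin{enumerate}
\item \label{N absolute} The $A$-complex $\cN^j(A)$ has a natural finite filtration with graded pieces $\wedge^k L_{A/\ZZ}[-k]$ for $0 \leq k \leq j$ and $\wedge^k L_{A/\ZZ}[-k-1]$ for $0 \leq k<j$. For $j \geq 1$ we have $\cN^j(\ZZ_{(p)}) = (\ZZ_p/j)[-1]$.
\item \label{N relative} If $A$ is a $\Zcyc$-algebra, then $\cN^j(A)$ also has a natural finite filtration with graded pieces $\wedge^k L_{A/\Zcyc}[-k]$ for $0 \leq k \leq j$. For $A \in \cB$, these are $p$-completely flat modules in degree zero.
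\end{enumerate}
\end{proposition}

\begin{notation} \label{P notation}
On $\cB$, let $P_i = \pi_{2i}(\TP)/p$. It has the complete Nygaard filtration $P_i^{\geq j}$, with graded pieces $\cN^j/p$, and $\cann$ identifies $\pi_{2i}(\TC^-)/p$ with $P_i^{\geq i}$. We have $P_i^{\geq j} = P_i$ for $j \leq 0$. Recall from \cite[Section~6]{BMS19} that
\[
\pi_*\TC^-(\Zcyc) = A_{\inf}[u,\sigma]/(u\sigma - \xi), \qquad \pi_*\TP(\Zcyc) = A_{\inf}[\sigma^{\pm 1}],
\]
where $\sigma$ is a complex orientation, of degree $-2$, and $\varphi(\sigma)$ is a unit multiple of $\varphi(\xi)\sigma$.

By \cite[Section~2.2]{BM23}, the class $v_1$ is a $\varphi$-invariant section of $P_{p-1}^{\geq p}$. Over $\Zcyc$ it is a unit multiple of $\xi^p\sigma^{1-p}$, and it is the $(p-1)$-st power of a generator of $H^0(\ZZ/p(1)) = \mu_p$. Its image $\theta \in \cN^p/p$ is a unit multiple of $u^p$. It follows from Proposition~\ref{N facts}(\ref{N relative}), whose filtration is by powers of $u$, that $\theta$ and $v_1$ are non-zero-divisors. We write $I^kP_i \subseteq P_i$ for the image of $v_1^k$. Then $\pi_{2j}(\THH^{tC_p})/p = P_j/IP_j$, and $\varphi(\theta)$ is a unit in $\pi_*(\THH^{tC_p})/p$. Finally, we put
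\[
E^j := \fib\big(\varphi\colon \cN^j/p \to P_j/IP_j\big).
\]
\end{notation}

\begin{definition}[{\cite[Section~4]{BM23}}] \label{F-smooth}
A quasisyntomic ring $A$ is \emph{$F$-smooth} if the Breuil-Kisin twists of its absolute prismatic cohomology are Nygaard complete and, for every $j$, the $A/p$-complex $E^j(A)$ has Tor-amplitude in degrees $\geq j+2$.
\end{definition}

Bhatt and Mathew prove that regular noetherian rings are $F$-smooth, and that \'etale algebras over $F$-smooth rings are $F$-smooth. On $F$-smooth rings, $P_j/IP_j$ is twisted Hodge-Tate cohomology modulo $p$, so $E^j$ commutes with localization.

Let $\mathcal{F}$ be a sheaf of complexes, and let $Z = V(f_1,\ldots,f_r) \subseteq \Spec A/p$. The complex $R\Gamma_Z(\mathcal{F})$ is the total fiber of the cube formed by the values of $\mathcal{F}$ on the rings $A[1/f_{i_1}\cdots f_{i_k}]$. Its formation commutes with limits in $\mathcal{F}$. The case $Z = \Spec A/p$, for which we may take $\delta=0$, gives $\mathcal{F}(A)$.

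\begin{lemma} \label{E bound}
For $A$, $Z$ and $\delta$ as in Theorem~\ref{periodicity}, we have $R\Gamma_Z(E^j) \in D^{\geq j+2+\delta}$ for every $j$.
\end{lemma}

\begin{proof}
This complex is $E^j(A) \otimes^L_{A/p} R\Gamma_Z(A/p)$, and the second factor is bounded, with cohomology in degrees $\geq \delta$.
\end{proof}

We turn to finiteness. A $\ZZ_{(p)}$-algebra $A$ is called $F$-finite if $A/p$ is. For a prime $\mathfrak{p} \ni p$, let $A'_{\mathfrak{p}}$ be the completion of a strict henselization of $A$ at $\mathfrak{p}$.

\begin{proposition}[Dundas-Morrow \cite{DM17}, together with \'etale base change] \label{finiteness}
Let $A$ be an $F$-finite noetherian $\ZZ_{(p)}$-algebra. Then $W_n(A)$ is noetherian, $F\colon W_{n+1}(A) \to W_n(A)$ is finite, and $\bTR^n_q(A)$ is a finitely generated $W_n(A)$-module. If $A'$ is a localization of $A$ or one of the rings $A'_{\mathfrak{p}}$, then $W_n(A) \to W_n(A')$ is flat, and the maps $R$ and $F$ and the modules $\bTR^n_q$ are compatible with base change along it. If $A$ is complete local with residue characteristic $p$, so is $W_n(A)$.
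\end{proposition}

For such a ring $A$, we call a tower $M_\bullet$ of $W(A)$-modules \emph{coherent} if each term is a finitely generated $W_r(A)/p^v$-module for some $r$. We also view $M_\bullet$ as a pro-sheaf on $\Spec A/p$. Base change of coherent towers to $A'_{\mathfrak{p}}$ is well-defined and exact.

\begin{lemma} \label{towers}
Let $A$ be an $F$-finite noetherian $\ZZ_{(p)}$-algebra.
\begin{enumerate}
\item If $A$ is complete local, then $\varprojlim^1$ vanishes on coherent towers.
\item A coherent tower is pro-zero if, for every prime $\mathfrak{p} \ni p$, its base change to $A'_{\mathfrak{p}}$ has inverse limit zero.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first part the terms are linearly compact and the transition maps are continuous, so \cite[Th\'eor\`eme~7.1]{Jen72} applies.

For fixed $n$, the supports of the images of $M_m \to M_n$ form a descending chain of closed sets, which stabilizes. So $M_\bullet$ is pro-zero as soon as all its localizations are. By induction on the height, we may assume that $A$ is local and that $M_\bullet$ is pro-zero at all non-maximal primes. Then the images above have finite length for large $m$, and therefore stabilize to a submodule $N_n$. The tower $N_\bullet$ is pro-isomorphic to $M_\bullet$ and has surjective transition maps. Its base change has limit zero, so has zero terms. By faithful flatness, $N_n = 0$.
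\end{proof}

\begin{proposition} \label{char p}
Let $B$ be a regular noetherian $\FF_p$-algebra.
\begin{enumerate}
\item \label{HKR} The map $\bW_\bullet\Omega^q_B \to \bTR^\bullet_q(B)$ is a pro-isomorphism.
\item \label{torsion-free} If $B$ is a domain and $k$ is a separable closure of its fraction field, then $\bW_\bullet\Omega^q_B \to \bW_\bullet\Omega^q_k$ is pro-injective.
\item \label{Gersten} If $B$ is a field, then $\bK_q(B) = K^M_q(B)/p^v$. If $B$ is strictly henselian local, then $\bK_q(B)$ is generated by symbols and its Gersten complex is exact.
\end{enumerate}
\end{proposition}

\begin{proof}
For smooth $B$, the pro-group $W_\bullet\Omega^q_B$ is $p$-torsion-free \cite[I.3.4]{Ill79}, and (\ref{HKR}) follows from \cite[Theorem~B]{Hes96}. Torsion-freeness also reduces (\ref{torsion-free}) to $v=1$. In that case, $W_\bullet\Omega^q_B/p$ is an extension of $W_\bullet\Omega^q_B/V$ by $W_\bullet\Omega^q_B/F$, and the terms of these two towers embed naturally in $\Omega^q_B$ and $\Omega^{q+1}_B$ by \cite[I.3.11]{Ill79}. These statements are uniform in $B$, so they extend to regular rings by Popescu's theorem. Part (\ref{Gersten}) follows from \cite{GL00} and \cite{Pan03}. The terms of the integral Gersten resolution are $p$-torsion-free, so it remains exact modulo $p^v$.
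\end{proof}

For a finite flat map of regular $\FF_p$-schemes, we define the trace on $\bW_\bullet\Omega^q$ to be the map which corresponds under (\ref{HKR}) to the transfer on $\bTR^\bullet_q$.

The last quoted result relates $\TR = \varprojlim_R \TR^n$ to $K$-theory. If $G$ is a functor on rings, we call the kernel or fiber of $G(B[[t]]) \to G(B)$ the \emph{relative part} of $G(B[[t]])$. It is a natural direct summand. We use the same term for $B[t]/t^N$.

\begin{proposition}[{\cite{Hes96}, \cite[Theorems~A and~C]{McC21}, \cite{CMM21}}] \label{curves}
For any ring $B$, the relative parts of $\varprojlim_N \TC^-(B[t]/t^N)$ and $\varprojlim_N \TP(B[t]/t^N)$ are
\[
\Sigma \prod_{p \nmid d} \prod_{r \geq 0} \THH(B)^{hC_{p^r}} \qquad \text{and} \qquad \Sigma \prod_{p \nmid d} \prod_{r \geq 1} \THH(B)^{tC_{p^r}},
\]
and the fiber of $\cann - \varphi$ is thereby identified with $\Sigma\prod_{p \nmid d} \TR(B)$. If $B$ is $F$-finite and noetherian, the cyclotomic trace identifies the relative part of $\bK_{q+1}(B[[t]])$ with $\prod_{p \nmid d} \pi_q(\TR(B)/p^v)$.
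\end{proposition}

The first identification is natural in the cyclotomic spectrum $\THH(B)$. Consequently the last one commutes with ring maps, with multiplication by elements of $K_*(B)$ and $\bK_*(B)$, and with finite flat transfers.

\section{On the motivic filtration of $\TR^n$} \label{filtration section}

In this section we set up the filtration on $\TR^n$ and identify the top row of \eqref{ss} with the \dRW\ complex. The starting point is the cartesian square of \cite{HM97} and \cite[Section~II.4]{NS18},
\begin{equation} \label{square}
\begin{gathered}
\xymatrix{
\TR^{n+1} \ar[r]^-{R} \ar[d]_{\Gamma_n} & \TR^n \ar[d]^{\hat{\Gamma}_n} \\
\THH^{hC_{p^n}} \ar[r]^-{\cann} & \THH^{tC_{p^n}}.
}
\end{gathered}
\end{equation}
Its horizontal fibers are $\THH_{hC_{p^n}}$. We have $\hat{\Gamma}_{n+1} = \varphi^{hC_{p^n}} \circ \Gamma_n$, where $\Gamma_0$ is the identity and $(\THH^{tC_p})^{hC_{p^n}} \simeq \THH^{tC_{p^{n+1}}}$.

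\begin{lemma} \label{Borel}
Let $S \in \cB$. The homotopy groups of $\THH(S)^{hC_{p^r}}$ and $\THH(S)^{tC_{p^r}}$ are $p$-torsion-free and lie in even degrees. Their reductions modulo $p$ in degree $2i$ are respectively
\begin{align*}
H_r(i) &:= \cone\big(v_1^{e_r}\colon P_{i-p^r+1}^{\geq i+1} \to P_i^{\geq i}\big), \\
T_r(i) &:= \cone\big(v_1^{e_r}\colon P_{i-p^r+1} \to P_i\big),
\end{align*}
where $e_r = (p^r-1)/(p-1)$.
\end{lemma}

\begin{proof}
By the Gysin sequence, the two spectra are the cones of the Euler class $[p^r](\sigma)$ on $\TC^-(S)$ and on $\TP(S)$. Up to a unit, $[p^r](\sigma) = \sigma\varphi(\xi)\cdots\varphi^r(\xi)$. This follows by induction over $\Zcyc$, because $\THH^{tC_{p^{r+1}}} \simeq (\THH^{tC_p})^{hC_{p^r}}$ is also the cone of $\varphi([p^r](\sigma))$ on $\TP$. Modulo $p$ the Euler class is therefore $\sigma\xi^{pe_r}$, a non-zero-divisor. The lemma follows from the description of $v_1$ in Notation~\ref{P notation}.
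\end{proof}

\begin{lemma} \label{pieces}
Let $S \in \cB$. Then $\TR^n_{2i}(S)$ is $p$-torsion-free and $\TR^n_{2i-1}(S)$ is killed by a power of $p$. Put $\Fil^i\TR^n(S) = \tau_{\geq 2i-1}\TR^n(S)$ and $\WW_n(i) = \gr^i\TR^n[-2i]$.
\begin{enumerate}
\item The square \eqref{square} remains cartesian after applying $\tau_{\geq 2i-1}$.
\item \label{fiber of R} We have $\WW_1(i) = \cN^i$. The fiber of $R\colon \WW_{n+1}(i) \to \WW_n(i)$ has a natural finite filtration with graded pieces $\cN^i$ and $(\cN^j/p^n)[-1]$ for $0 \leq j<i$, on which $W_{n+1}(S)$ acts through $F^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the homotopy orbit spectral sequence for $X = \THH(S)_{hC_{p^n}}$, the zeroth column is $\THH_*(S)$, the odd columns are $\THH_*(S)/p^n$, and the other columns vanish. For parity reasons a non-zero differential would go from a torsion group to a torsion-free group, so there are none. Thus $\pi_{2i}X = \cN^i(S)$, and $\pi_{2i-1}X$ is filtered with graded pieces $\cN^j(S)/p^n$ for $j<i$.

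The first assertion follows by induction from the fiber sequence $X \to \TR^{n+1}(S) \to \TR^n(S)$, because the boundary map $\TR^n_{2i-1}(S) \to \pi_{2i-2}X$ again goes from a torsion group to a torsion-free group. Since this boundary map is zero, $\tau_{\geq 2i-1}$ preserves the fiber sequence. By Lemma~\ref{Borel}, it also preserves the fiber sequence given by the bottom row of \eqref{square}. This proves both numbered statements.
\end{proof}

By Lemma~\ref{pieces}, $\Fil^*\TR^n$ is a sheaf of complete filtered algebras over $\Fil^*\TC$. We extend it to quasisyntomic rings by descent.

\begin{corollary} \label{amplitude}
Let $A$ be quasisyntomic.
\begin{enumerate}
\item The complexes $\WW_n(i)(A)$ and $\WW_n(i)(A)/p^v$ lie in $D^{[0,i]}$, and $\Fil^i\TR^n(A)$ is $i$-connective. In particular, $\pi_i(\Fil^i\TR^n(A)/p^v) = H^i(\WW_n(i)(A)/p^v)$.
\item The functor $\WW_n(i)/p^v$ commutes with filtered colimits and with simplicial resolutions by polynomial $\ZZ_{(p)}$-algebras.
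\item If $A$ is $F$-finite and noetherian, the towers $H^q(\WW_\bullet(i)(A)/p^v)$ are coherent, and they commute with localization and with base change to $A'_{\mathfrak{p}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The lower bound holds on $\cB$, and hence in general. Everything else follows from Lemma~\ref{pieces}(\ref{fiber of R}), Proposition~\ref{N facts}(\ref{N absolute}), Proposition~\ref{finiteness}, and the corresponding properties of the cotangent complex.
\end{proof}

\begin{proposition} \label{top row}
For every quasisyntomic ring $A$, the map $\bW_n\Omega^i_A \to \bTR^n_i(A)$ lifts to a natural multiplicative isomorphism
\[
\bW_n\Omega^i_A \xrightarrow{\sim} \pi_i(\Fil^i\TR^n(A)/p^v) = H^i(\WW_n(i)(A)/p^v).
\]
\end{proposition}

\begin{proof}
By \cite[Theorems~B and~C]{HM04}, the \dRW\ complex and the groups $\TR^n_*$ of $A[x]$ are obtained from those of $A$ by the same rule: each element is uniquely a finite sum of terms
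\begin{gather*}
a[x]^j \quad (j \geq 0), \qquad a[x]^{j-1}d[x] \quad (j \geq 1), \\
V^r(a[x]^j), \quad dV^r(a[x]^j) \qquad (0<r<n,\; j \geq 1,\; p \nmid j),
\end{gather*}
with coefficients $a$ over $A$. These operations come from natural maps of spectra. So we have a natural equivalence
\begin{equation} \label{polynomial}
\Big(\bigoplus_\alpha \Sigma^{\epsilon_\alpha} \TR^{n_\alpha}(A)\Big)^\wedge \xrightarrow{\sim} \TR^n(A[x]), \qquad \epsilon_\alpha \in \{0,1\}, \quad n_\alpha \leq n.
\end{equation}
We claim that it carries the completed sum $G^i$ of the $\Sigma^{\epsilon_\alpha}\Fil^{i-\epsilon_\alpha}\TR^{n_\alpha}(A)$ to $\Fil^i\TR^n(A[x])$.

First let $A = S \in \cB$. Call a fiber sequence $X' \to X \to X''$ \emph{good} if $X'$ is $(2i-2)$-connective with $\pi_{2i-2}$ a $p$-power torsion group, and $X''$ is $(2i-2)$-truncated with $\pi_{2i-2}$ a $p$-torsion-free group. The space of maps from a spectrum of the first kind to one of the second kind is contractible. Hence a good sequence is determined by $X$, functorially. By Lemma~\ref{pieces}, the sequence determined by $G^i \to \TR^n(S[x])$ is good. By Proposition~\ref{N facts}(\ref{N relative}), each $\cN^j(S[x])$ lies in $D^{[0,1]}$. So by Lemma~\ref{pieces}(\ref{fiber of R}), each $\WW_n(j)(S[x])$ lies in $D^{[0,2]}$, and its $H^2$ is $p$-power torsion. Its $H^0$ is $p$-torsion-free, as it embeds in the $H^0$ of a cover belonging to $\cB$. Thus the sequence determined by $\Fil^i\TR^n(S[x])$ is good as well, and the claim holds for $S$. It follows in general by descent: modulo $p$, the graded pieces are uniformly truncated, so totalization commutes with the direct sum.

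Consider now the following statement: the two groups in the proposition inject into $\bTR^n_i(A)$ and have the same image. It holds for $A = \ZZ_{(p)}$. Indeed, for $i \leq 1$ both groups equal $\bTR^n_i(A)$, by \cite{HM97} and \cite{Hes04}. For $i \geq 2$ both vanish, by \cite[Example~1.2.4]{HM04} and by Lemma~\ref{pieces}(\ref{fiber of R}), since $\cN^1(\ZZ_{(p)}) = 0$ and $\cN^j(\ZZ_{(p)}) \in D^{\leq 1}$. By \eqref{polynomial} and the claim, the statement passes from $A$ to $A[x]$. So it holds for all polynomial $\ZZ_{(p)}$-algebras, and gives the required isomorphism for them.

For general $A$, choose a simplicial resolution $Q_\bullet \to A$ by polynomial algebras. For each of the two functors, the value on $A$ is the coequalizer of the two maps from the value on $Q_1$ to the value on $Q_0$. For $\bW_n\Omega^i$ this follows from its universal property, and for $H^i(\WW_n(i)/p^v)$ it follows from Corollary~\ref{amplitude}. The resulting isomorphism lifts the canonical map because $\bW_n\Omega^i_{Q_0} \to \bW_n\Omega^i_A$ is surjective.
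\end{proof}

\section{Proof of Theorem~\ref{periodicity}} \label{periodicity section}

Fix $A$, $Z$ and $\delta$ as in Theorem~\ref{periodicity}. In this section only, for a sheaf $\mathcal{F}$ we write $\mathcal{F} \geq a$ to mean that $R\Gamma_Z(\mathcal{F}) \in D^{\geq a+\delta}$. This condition is preserved by extensions and by limits. If $\mathcal{F}(i)$ is a family of sheaves on which $v_1$ acts, then $\mathcal{F}(i)/v_1$ denotes the cone of $v_1\colon \mathcal{F}(i-p+1) \to \mathcal{F}(i)$.

We show that, modulo $v_1$ and in the range of the theorem, the right-hand map in \eqref{square} is injective and the bottom map is zero.

\begin{lemma} \label{Segal}
The fibers of $\varphi\colon P_i^{\geq i} \to P_i$ and of $\hat{\Gamma}_n\colon \WW_n(i)/p \to T_n(i)$ are $\geq i+2$.
\end{lemma}

\begin{proof}
The map $\varphi\colon \TC^- \to \TP$ is obtained from $\THH \to \THH^{tC_p}$ by taking homotopy fixed points for the circle. The two homotopy fixed point spectral sequences give the Nygaard filtration on the source and the $I$-adic filtration on the target. Hence, for $j \geq i$, the sheaf
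\[
\Phi_i^j := \fib\big(\varphi\colon P_i^{\geq j} \to I^{j-i}P_i\big)
\]
has a complete filtration with graded pieces $E^k$, $k \geq j$. By Lemma~\ref{E bound}, $\Phi_i^j \geq j+2$. The case $j=i$ is the first assertion.

Since $e_{r+1} = e_r + p^r$, multiplication by $v_1^{e_r}$ maps $I^{p^r}P_{i-p^r+1}$ isomorphically onto $I^{e_{r+1}}P_i$. It commutes with $\varphi$. So by Lemma~\ref{Borel},
\[
\fib\big(\varphi^{hC_{p^r}}\colon H_r(i) \to T_{r+1}(i)\big) \simeq \cone\big(\Phi_{i-p^r+1}^{i+1} \to \Phi_i^i\big) \geq i+2.
\]
By the cartesian squares of Lemma~\ref{pieces}, the fiber of $\hat{\Gamma}_n$ is an iterated extension of these fibers for $0 \leq r<n$.
\end{proof}

\begin{lemma} \label{can}
Each of the maps $\cann\colon P_i^{\geq i}/v_1 \to P_i/v_1$ and $\cann\colon H_n(i)/v_1 \to T_n(i)/v_1$ factors through a sheaf which is $\geq i-p+1$.
\end{lemma}

\begin{proof}
The point is that $v_1$ raises the weight by $p-1$ but raises the Nygaard filtration by $p$. Put
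\[
Q_i^j := \cone\big(v_1\colon P_{i-p+1}^{\geq j-p} \to P_i^{\geq j}\big).
\]
This sheaf has a complete filtration with graded pieces $\cone(\theta\colon \cN^{k-p}/p \to \cN^k/p)$ for $k \geq j$. Because $\varphi(\theta)$ is a unit, the $k$-th piece is also the cone of a map $E^{k-p} \to E^k$. So Lemma~\ref{E bound} gives $Q_i^j \geq j-p+1$.

The inclusions $P_{i-p+1}^{\geq i-p+1} \subseteq P_{i-p+1}^{\geq i-p} \subseteq P_{i-p+1}$ factor the first map through $Q_i^i$. For the second, write $i' = i-p^n+1$. Then $H_n(i)/v_1$ is the total cone of the left-hand square below.
\[
\xymatrix{
P_{i'-p+1}^{\geq i-p+2} \ar[r]^-{v_1^{e_n}} \ar[d]_{v_1} & P_{i-p+1}^{\geq i-p+1} \ar[d]^{v_1} & P_{i'-p+1}^{\geq i-p+1} \ar[r]^-{v_1^{e_n}} \ar[d]_{v_1} & P_{i-p+1}^{\geq i-p} \ar[d]^{v_1} \\
P_{i'}^{\geq i+1} \ar[r]^-{v_1^{e_n}} & P_i^{\geq i} & P_{i'}^{\geq i+1} \ar[r]^-{v_1^{e_n}} & P_i^{\geq i}
}
\]
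The left-hand square is contained in the right-hand one. That one is in turn contained in the square obtained by erasing all superscripts, whose total cone is $T_n(i)/v_1$. So the second map factors through $\cone(Q_{i'}^{i+1} \to Q_i^i)$, which is $\geq i-p+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodicity}]
Let $q \leq i-p+\delta$. By Lemma~\ref{Segal}, the fiber of $\hat{\Gamma}_n\colon \WW_n(i)/(p,v_1) \to T_n(i)/v_1$ is $\geq i-p+2$. So this map is injective on $H^q_Z$. By Lemma~\ref{can}, the composite $\hat{\Gamma}_n \circ R = \cann \circ\, \Gamma_n$ is zero on $H^q_Z$. Hence so is $R$.
\end{proof}

Suppose $A$ contains $\zeta_{p^v}$. The trace of $\beta$ lies in $\pi_2(\Fil^1\TC(\ZZ_p[\zeta])/p^v)$, and we also write $\beta$ for its image in $H^0(\ZZ/p^v(1)(\ZZ_p[\zeta])) = \mu_{p^v}$. This image is a generator, because modulo $p$ the Bott element maps to $\zeta_p-1$ times a generator of $\THH_2(\Zcyc)/p$; see \cite{Hes06} or \cite{DP}. Therefore $\beta^{p-1} \equiv v_1$ modulo $p$.

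\begin{corollary} \label{Bott}
Let $M(i)$ be either the pro-sheaf $\WW_\bullet(i)$ or the sheaf $\ZZ_p(i)$.
\begin{enumerate}
\item \label{v1 iso} The map $v_1\colon H^q_Z(M(i)/p) \to H^q_Z(M(i+p-1)/p)$ is an isomorphism for $q<i+\delta$ and is injective for $q = i+\delta$.
\item \label{beta iso} If $A$ contains $\zeta_{p^v}$, the same is true of $\beta\colon H^q_Z(M(i)/p^v) \to H^q_Z(M(i+1)/p^v)$. Equivalently, the cone $C(i+1)$ of $\beta$ satisfies $H^q_Z(C(i+1)) = 0$ for $q<i+\delta$.
\end{enumerate}
\end{corollary}

For $\ZZ_p(i)$ and without supports, this is due to Bhatt and Mathew \cite{BM23}.

\begin{proof}
Part (\ref{v1 iso}) is equivalent to the vanishing of $H^q_Z(M(i)/(p,v_1))$ for all $i$ and all $q \leq i-p+\delta$. For $\WW_\bullet(i)$ this is Theorem~\ref{periodicity}. For $\ZZ_p(i)$, Lemmas~\ref{Segal} and~\ref{can} show that in this range $\varphi$ is bijective and $\cann$ is zero as a map $H^q_Z(P_i^{\geq i}/v_1) \to H^q_Z(P_i/v_1)$. So $\cann-\varphi$ is bijective, which gives the vanishing.

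Modulo $p$, the relation $\beta^{p-1} = v_1$ shows that $\beta$ is injective on $H^q_Z(M(i)/p)$ for $q \leq i+\delta$. For $q<i+\delta$, the isomorphism $v_1$ is then a composite of injections, each of which must be an isomorphism. This proves the vanishing for the cone of $\beta$ modulo $p$. The cone modulo $p^v$ is an iterated extension of $v$ copies of it.
\end{proof}

\section{Proof of Theorem~\ref{degeneration}} \label{degeneration section}

We regard \eqref{ss} as a spectral sequence of pro-abelian groups. Its differentials have the form
\[
E^{q,i} \to E^{q+2r+1,\,i+r}, \qquad r \geq 1,
\]
and we call $r$ the \emph{length} of the differential. By Corollary~\ref{amplitude}, $E_2^{q,i}$ vanishes unless $0 \leq q \leq i$. So the filtration on each homotopy group is finite, and
\begin{equation} \label{no room}
\text{a differential of length $r$ vanishes on $E^{q,i}$ if $i-q \leq r$.}
\end{equation}
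We use Corollary~\ref{Bott} without supports.

\begin{proof}[Proof of Theorem~\ref{degeneration}, Part~(\ref{deg roots})]
The differentials commute with $\beta$. By Corollary~\ref{Bott}, $E_2^{q,i} = \beta^{i-q-1}E_2^{q,q+1}$ for $i \geq q+1$. Together with \eqref{no room}, this shows by induction on the length that all differentials vanish.

Thus the associated graded of $\bTR^\bullet_*(A)$ is $E_2$. By Corollary~\ref{Bott}, $\beta$ is injective on $E_2$, and hence on $\bTR^\bullet_*(A)$. By Proposition~\ref{top row}, $E_2^{q,q} = \bW_\bullet\Omega^q_A$. So, if we give $\bW_\bullet\Omega^q_A \cdot \beta^s$ filtration $q+s$, the map
\begin{equation} \label{free map}
\bW_\bullet\Omega^*_A[\beta] \to \bTR^\bullet_*(A)
\end{equation}
is injective on associated graded objects. In particular it is injective.

The cokernel of $\beta$ on $E_2$ lies on the two lines $i=q$ and $i=q+1$. The first line is the \dRW\ complex. Comparing with \eqref{def R}, we obtain
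\begin{equation} \label{R as cohomology}
\cR^q_\bullet(A) \cong E_2^{q+1,q+2}/\beta E_2^{q+1,q+1} = H^{q+1}\big(C(q+2)(A)\big).
\end{equation}
Let $N_*$ be the cokernel of \eqref{free map}. Its associated graded in bidegree $(q+1,i)$ is zero for $i \leq q+1$, and for $i \geq q+2$ it is identified with $\cR^q_\bullet(A)$ by $\beta^{i-q-2}$. In particular, $\cR^q_\bullet(A) = \Fil^{q+2}N_{q+3}$ is a subobject of $N_{q+3}$. Multiplication by powers of $\beta$ now gives a map $\bigoplus_{s \geq 0} \cR^{m-3-2s}_\bullet(A) \to N_m$ which is an isomorphism on associated graded objects, and hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degeneration}, Part~(\ref{deg mod p})]
The class $v_1$ lifts to $\pi_{2p-2}(\Fil^{p-1}\TC(\ZZ_p)/p)$; see \cite[Section~2.2]{BM23}. So it commutes with the differentials. By Corollary~\ref{Bott}, $E_2$ is generated under $v_1$ by the terms with $i-q \leq p-1$. In view of \eqref{no room}, it suffices to show that there are no differentials of length $r<p-1$.

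For this we use the Adams operations of \cite[Section~9.4]{BMS19}. The group $\ZZ_p^\times$ acts on $\THH$, compatibly with its action on the $p$-completed circle and with $\varphi$, and $g \in \ZZ_p^\times$ acts by $g^i$ on $\gr^i\TC^-$ and $\gr^i\TP$. By \eqref{square}, $g$ acts on the filtered spectrum $\TR^n$. By Lemma~\ref{Borel}, it acts by $g^i$ on the sheaves $H_s(i)$ and $T_s(i)$, so $g^i$ is its only generalized eigenvalue on $E_2^{q,i}$. Taking $g$ to be a primitive root modulo $p$, we see that the length of a non-zero differential is divisible by $p-1$. So the spectral sequence degenerates. The injectivity then follows from Proposition~\ref{top row}.
\end{proof}

\section{On the $K$-theory of strictly henselian regular rings} \label{K section}

In this section, $A$ is a $p$-torsion-free strictly henselian regular local ring of residue characteristic $p$ which is $F$-finite and contains $\zeta_{p^v}$. Let $L$ be its fraction field, let $Y$ be its reduced special fiber, and let $\eta$ range over the generic points of $Y$. We write $\bK^{\mathrm{sym}}_q(A) \subseteq \bK_q(A)$ for the subgroup generated by symbols of units. The analogue of \eqref{def R} is
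\[
\cR^q_K(A) := \bK_{q+3}(A) \big/ \big(\bK^{\mathrm{sym}}_{q+3}(A) + \beta\bK_{q+1}(A)\big).
\]

\begin{lemma} \label{K degeneration}
The Bott element acts injectively on $\bK_*(A)$. The group $\bK^{\mathrm{sym}}_q(A)$ is the image of $\pi_q(\Fil^q\TC(A)/p^v)$. The map $\cR^q_K(A) \to \bigoplus_\eta \cR^q_K(A_\eta^{\mathrm{sh}})$ is injective.
\end{lemma}

\begin{proof}
We have $K(A)/p^v \simeq \TC(A)/p^v$ by \cite{CMM21}. The complex $\ZZ/p^v(i)(A)$ lies in $D^{[0,i]}$ by \cite{AMMN22}, and its $H^i$ is generated by products of classes of degree and weight one \cite{BM23}. As $H^1(\ZZ/p^v(1)(A)) = \bK_1(A) = A^\times/p^v$, this proves the second assertion. The proof of Theorem~\ref{degeneration}(\ref{deg roots}) now applies word for word with $\ZZ_p(i)$ in place of $\WW_\bullet(i)$. It gives the first assertion, and it gives $\cR^q_K(A) \cong H^{q+1}(C(q+2)(A))$, where $C$ is now formed from the syntomic complexes.

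By Corollary~\ref{Bott}, $C(q+2)$ takes values in $D^{\geq q+1}$ on \'etale $A$-algebras. So $H^{q+1}(C(q+2))$ is an \'etale sheaf on $Y$. Its stalks are its values on strict henselizations, because syntomic cohomology modulo $p^v$ commutes with filtered colimits \cite{AMMN22}. A section with zero generic stalks is supported on a nowhere dense closed subset $Z \subseteq Y$. Since $A/p$ is Cohen-Macaulay, Corollary~\ref{Bott} applies to $Z$ with $\delta=1$, and shows that the section is zero.
\end{proof}

The Bott element comes from $\ZZ[\zeta]$ and maps to zero in $\bK_2(\FF_p) = 0$. So it acts by zero on the mod $p^v$ groups $\overline{G}_*(Y)$ of coherent sheaves on $Y$. By Lemma~\ref{K degeneration}, the pushforward $\overline{G}_*(Y) \to \bK_*(A)$ must then vanish. The localization sequence becomes
\begin{equation} \label{localization}
0 \to \bK_q(A) \to \bK_q(A[1/p]) \xrightarrow{\partial} \overline{G}_{q-1}(Y) \to 0, \qquad \partial \circ \beta = 0.
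\end{equation}

For a field $L'$ of characteristic zero containing $\zeta_{p^v}$, the norm residue theorem \cite{Voe11} gives a decomposition
\begin{equation} \label{field}
\bK_m(L') = \bigoplus_{s \geq 0} \beta^s \cdot K^M_{m-2s}(L')/p^v;
\end{equation}
see \cite{Kah02}. We write $y = \sum_s \beta^s y_s$ accordingly. The boundary map $\partial$ of a discrete valuation commutes with $\beta$, and on symbols it is the tame symbol. If the residue field has characteristic zero, it follows that $(\partial y)_s = \partial(y_s)$. If it has characteristic $p$, then $\partial y = \partial(y_0)$. Applying \eqref{field} to $L$, we define
\[
\rho\colon \cR^q_K(A) \to \bigoplus_\eta \bK_q(k(\eta)), \qquad y \mapsto (\partial_\eta y_1)_\eta.
\]
This is well-defined. If $y$ is a symbol, then $y_1 = 0$. If $y = \beta w$ with $w \in \bK_{q+1}(A)$, then $\partial_\eta y_1 = \partial_\eta w_0 = \partial_\eta w = 0$.

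\begin{proposition} \label{K residue}
The map $\rho$ is injective. If $Y$ is mild, then in the notation of Definition~\ref{def V} the image of $\rho$ consists of the elements
\[
a + \{\pi\} \cdot b, \qquad a \in \bK_q(\widetilde{Y}), \quad b \in \bK_{q-1}(\widetilde{Y}), \quad \Tr_{\widetilde{D}/D}(b|_{\widetilde{D}}) = 0.
\]
\end{proposition}

\begin{proof}
For injectivity, Lemma~\ref{K degeneration} lets us assume that $A$ is a discrete valuation ring. Let $y \in \bK_{q+3}(A)$ satisfy $\rho(y) = 0$. In $\bK_{q+3}(L)$, write $y = y_0 + \beta w$ with $w = \sum_{s \geq 1}\beta^{s-1}y_s$. We have $\partial y_0 = \partial y = 0$. The tame symbol is surjective and its kernel is generated by symbols of units, so $y_0$ comes from $\bK^{\mathrm{sym}}_{q+3}(A)$. We also have $\partial w = \partial y_1 = 0$, so $w$ comes from $\bK_{q+1}(A)$. By the injectivity in \eqref{localization}, $y$ is zero in $\cR^q_K(A)$.

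Now let $A$ be arbitrary with $Y$ mild, and let $g = a + \{\pi\}b \in \bK_q(U)$ be as in the statement. Its boundary in $\bK_{q-1}(D)$ is $\Tr(b|_{\widetilde{D}}) = 0$, so $g$ extends to $\overline{G}_q(Y)$. By \eqref{localization}, this extension equals $\partial\gamma$ for some $\gamma \in \bK_{q+1}(A[1/p])$, and $\beta\gamma$ is the restriction of some $y \in \bK_{q+3}(A)$. Then $y_1 = \gamma_0$, so $\rho(y) = (\partial_\eta\gamma)_\eta = g$.

Conversely, let $y \in \bK_{q+3}(A)$ and put $g = \rho(y)$. At a height one prime of $A$ not containing $p$, we have $\partial(y_1) = (\partial y)_1 = 0$. So $g$ is the full boundary of $y_1$ in the Gersten complex of $A$, and it is killed by the next differential. This means that
\begin{equation} \label{reciprocity}
\sum_{\tilde{x} \mapsto x} \Tr_{k(\tilde{x})/k(x)} (\partial_{\tilde{x}}\, g) = 0
\end{equation}
for each codimension one point $x$ of $Y$, the sum being over the points of $\widetilde{Y}$ above $x$. In particular, the boundary $c$ of $g$ in the Gersten complex of $\widetilde{Y}$ is supported at the generic points of $\widetilde{D}$. The schemes $\widetilde{Y}$, $\widetilde{D}$ and $D$ are finite disjoint unions of spectra of strictly henselian regular local rings, so Proposition~\ref{char p}(\ref{Gersten}) applies to them. Being a boundary, $c$ is a cycle, and so it lies in $\bK_{q-1}(\widetilde{D})$. It is a sum of symbols, so it lifts to some $b \in \bK_{q-1}(\widetilde{Y})$. The element $g - \{\pi\}b$ has no boundary, so it comes from some $a \in \bK_q(\widetilde{Y})$. Finally, $\Tr_{\widetilde{D}/D}(c)$ vanishes at the generic point of $D$ by \eqref{reciprocity}, and therefore it is zero.
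\end{proof}

\section{Proof of Theorem~\ref{main}} \label{main section}

We will apply Proposition~\ref{K residue} to power series rings. This requires knowing that symbols correspond to \dRW\ forms under Proposition~\ref{curves}.

\begin{lemma} \label{filtered curves}
Let $A$ be as in Section~\ref{K section}, and assume it is complete. Proposition~\ref{curves} identifies the relative parts of
\[
\bK_{q+1}(A[[t]]), \qquad \bK^{\mathrm{sym}}_{q+1}(A[[t]]), \qquad \cR^{q+1}_K(A[[t]])
\]
respectively with
\[
\prod_{p \nmid d}\varprojlim_n \bTR^n_q(A), \qquad \prod_{p \nmid d}\varprojlim_n \bW_n\Omega^q_A, \qquad \prod_{p \nmid d}\varprojlim_n \cR^q_n(A).
\]
\end{lemma}

\begin{proof}
All the towers involved are coherent, so $\varprojlim$ is exact on them by Lemma~\ref{towers}. This gives the first identification, and it shows that the third follows from the first two. By Lemma~\ref{K degeneration}, Proposition~\ref{top row} and Theorem~\ref{degeneration}, the second will follow once we prove that the relative part of $\Fil^{q+1}\TC(A[[t]])$ corresponds to $\Sigma\prod_{p \nmid d}\varprojlim_n \Fil^q\TR^n(A)$.

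For any ring $B$, the cotangent complex of $B[t]/t^N$ over $B[t]$, or over $B[[t]]$, is $(t^N)/(t^{2N})[1]$. These form a pro-zero system. Together with Proposition~\ref{N facts}, this has two consequences.

First, $\cN^j(A[[t]]) \simeq \varprojlim_N \cN^j(A[t]/t^N)$. Indeed, $\wedge^kL_{A[[t]]/\ZZ}/p$ has finitely generated cohomology groups, so it is $t$-complete. Hence
\[
\Fil^*\TC(A[[t]]) \simeq \varprojlim_N \Fil^*\TC(A[t]/t^N).
\]
By descent, it now suffices to compute the right-hand side with $A$ replaced by $S \in \cB$, naturally in $S$.

Second, for $S \in \cB$ the complex $\varprojlim_N \cN^j(S[t]/t^N)$ is the $t$-completion of $\cN^j(S[t])$, and it lies in $D^{[0,1]}$. The sheaves $\gr^i\TC^-[-2i]$ and $\gr^i\TP[-2i]$ have complete filtrations with graded pieces $\cN^j$. So on $\varprojlim_N \TC^-(S[t]/t^N)$ and $\varprojlim_N \TP(S[t]/t^N)$, the $i$-th motivic graded piece has homotopy in degrees $2i-1$ and $2i$ only. Therefore $\Fil^{q+1} = \tau_{\geq 2q+1}$ on both spectra. By Proposition~\ref{curves}, the relative parts of these truncations are
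\[
\Sigma\prod_{p \nmid d}\prod_{r \geq 0} \tau_{\geq 2q}\THH(S)^{hC_{p^r}} \qquad \text{and} \qquad \Sigma\prod_{p \nmid d}\prod_{r \geq 1} \tau_{\geq 2q}\THH(S)^{tC_{p^r}}.
\]
By Lemmas~\ref{Borel} and~\ref{pieces}, the fiber of $\cann-\varphi$ between them is $\Sigma\prod_{p \nmid d}\varprojlim_n \Fil^q\TR^n(S)$, as required.
\end{proof}

For the rest of this section, $A$ is as in Theorem~\ref{main}. The tower $\cR^q_\bullet(A)$ is coherent and commutes with localization and with base change to $A'_{\mathfrak{p}}$. We write $\cR^q_\bullet$ for the corresponding pro-sheaf on $Y$. Since $Y$ is excellent, its base change to $A'_{\mathfrak{p}}$ is the reduced special fiber of that ring, and it is regular, respectively mild, if $Y$ is.

Suppose first that $Y$ is regular and is cut out by an element $z \in A$. The class $\beta\{z\} \in \bK_3(A[1/z])$ has boundary $\beta = 0$ in $\bK_2(Y)$, so it lifts to a class $\lambda \in \bK_3(A)$. Two lifts differ by a class killed by $\beta$. So by Theorem~\ref{degeneration} they have the same image in $\varprojlim_n \bTR^n_3(A)$. Multiplying $z$ by a unit changes this image by a multiple of $\beta$. It follows that
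\[
\kappa\colon \bW_n\Omega^q_A \to \cR^q_n, \qquad \omega \mapsto \lambda\omega,
\]
is independent of all choices. In particular, it is defined globally whenever $Y$ is regular.

\begin{proposition} \label{regular fiber}
If $Y$ is regular, then $\kappa$ induces a pro-isomorphism $\bW_\bullet\Omega^q_Y \cong \cR^q_\bullet$ for every integer $q$.
\end{proposition}

\begin{proof}
Let $\iota\colon \bW_\bullet\Omega^q_A \to \bW_\bullet\Omega^q_Y$ be the natural surjection. We must show that the coherent towers $\coker\kappa$, $\kappa(\ker\iota)$ and $\iota(\ker\kappa)$ are pro-zero. By Lemma~\ref{towers}, we may assume that $A$ is complete and strictly henselian, and it suffices to show that $\varprojlim\kappa$ is surjective and has the same kernel as $\varprojlim\iota$.

The ring $A[[t]]$ satisfies the hypotheses of Section~\ref{K section}, and its reduced special fiber is the spectrum of the regular ring $B[[t]]$, where $B = A/z$. By Proposition~\ref{K residue}, with $D$ empty, $\rho$ is an isomorphism $\cR^{q+1}_K(A[[t]]) \cong \bK_{q+1}(B[[t]])$. If $w$ is a symbol of units, then $(\lambda w)_1 = \{z\}w$, so $\rho(\lambda w)$ is the restriction of $w$ to $B[[t]]$. The group $\bK_{q+1}(B[[t]])$ is generated by such restrictions. Hence
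\[
\lambda\colon \bK^{\mathrm{sym}}_{q+1}(A[[t]]) \to \cR^{q+1}_K(A[[t]])
\]
is surjective and has the same kernel as restriction to $B[[t]]$. The same is then true on relative parts. By Lemma~\ref{filtered curves} and Propositions~\ref{curves} and~\ref{char p}(\ref{HKR}), the two maps on relative parts are products of copies of $\varprojlim\kappa$ and $\varprojlim\iota$.
\end{proof}

\begin{proposition} \label{mild fiber}
If $Y$ is mild, then the composite
\[
\cR^q_\bullet \to j_*(\cR^q_\bullet|_U) \cong j_*\bW_\bullet\Omega^q_U
\]
is a pro-isomorphism onto $\cV^q_\bullet$.
\end{proposition}

\begin{proof}
The question is local, so we may assume that $\widetilde{D}$ is defined by one equation $\pi$. The map is injective by \eqref{R as cohomology} and Corollary~\ref{Bott}, applied with $Z=D$ and $\delta=1$. We regard $\cR = \cR^q_\bullet$ and $\cV = \cV^q_\bullet$ as subobjects of $j_*\bW_\bullet\Omega^q_U$. The quotients $(\cR+\cV)/\cR$ and $(\cR+\cV)/\cV$ are represented by coherent towers, and they commute with base change to $A'_{\mathfrak{p}}$. So by Lemma~\ref{towers}, we may assume that $A$ is complete and strictly henselian, and it suffices to show that $\varprojlim\cR = \varprojlim\cV$.

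For each generic point $\eta$ of $Y$, let $O_\eta = A'_\eta$ and let $k_\eta$ be its residue field. By Proposition~\ref{char p}(\ref{torsion-free}), we may compare the two limits inside $\bigoplus_\eta \varprojlim_n \bW_n\Omega^q_{k_\eta}$. Consider the composite
\begin{equation} \label{generic composite}
\cR^{q+1}_K(A[[t]]) \to \bigoplus_\eta \cR^{q+1}_K(O_\eta[[t]]) \xrightarrow{\rho} \bigoplus_\eta \bK_{q+1}(k_\eta[[t]]).
\end{equation}
As we saw in the proof of Proposition~\ref{regular fiber}, the second map is inverse to multiplication by $\lambda$. So \eqref{generic composite} respects the decomposition into constant and relative parts. By Lemma~\ref{filtered curves}, the relative part of its image is $\prod_{p \nmid d}\varprojlim\cR$.

On the other hand, a uniformizer of $A_\eta$ is a uniformizer at the corresponding height one primes of both $A[[t]]$ and $O_\eta[[t]]$. So $\rho$ is compatible with $A[[t]] \to O_\eta[[t]]$. The reduced special fiber of $A[[t]]$ is mild, with data $\widetilde{Y}[[t]]$, $\widetilde{D}[[t]]$ and $D[[t]]$ obtained by passing to power series rings. Since $\bK_*(k_\eta[[t]])$ injects into $\bK_*(k_\eta((t)))$, Proposition~\ref{K residue} shows that the image of \eqref{generic composite} consists of the elements $a + \{\pi\}b$ with
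\[
a \in \bK_{q+1}(\widetilde{Y}[[t]]), \qquad b \in \ker\Big(\bK_q(\widetilde{Y}[[t]]) \to \bK_q(\widetilde{D}[[t]]) \xrightarrow{\Tr} \bK_q(D[[t]])\Big).
\]
The maps in this description also respect the decomposition into constant and relative parts. We pass to relative parts and apply Propositions~\ref{curves} and~\ref{char p}(\ref{HKR}). The class $\{\pi\}$ acts on $\TR$ as $\dlog[\pi]$ by \cite[Lemma~4.2.3]{GH99}, and $\varprojlim$ is exact on coherent towers. So the relative part of the image of \eqref{generic composite} is $\prod_{p \nmid d}\varprojlim\cV$. Thus $\varprojlim\cR = \varprojlim\cV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z = Y \setminus Y^\circ$. The ring $A/p$ is Cohen-Macaulay and $Z$ has codimension at least two, so Corollary~\ref{Bott} applies with $\delta=2$. It shows that $H^k_Z(C(q+2))$ is pro-zero for $k \leq q+2$. Without supports, the same corollary shows that the cohomology sheaves of $C(q+2)$ on $Y$ are pro-zero in degrees below $q+1$. In degree $q+1$ the cohomology sheaf is $\cR^q_\bullet$, by \eqref{R as cohomology}. Hence
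\[
\cR^q_\bullet(A) \cong H^{q+1}(Y, C(q+2)) \cong H^{q+1}(Y^\circ, C(q+2)) \cong H^0(Y^\circ, \cR^q_\bullet).
\]
By Proposition~\ref{mild fiber}, applied on a finite cover of $Y^\circ$ by principal open subsets of $Y$, the last term is $H^0(Y^\circ,\cV^q_\bullet)$. Substituting this into Theorem~\ref{degeneration}(\ref{deg roots}) gives the exact sequence. If $Y$ is regular in codimension one, we may take $Y^\circ = Y_{\mathrm{reg}}$ and $D$ empty.
\end{proof}

\section{On $p$-power torsion in the \dRW\ complex}

For $p$-torsion-free perfectoid rings containing all $p$-power roots of unity, Davis and Patchkoria \cite{DP} show that $W_n\Omega^1_A[p^v]$ is free of rank one over $W_n(A)/p^v$, and that there is no $p$-torsion in higher degrees. We close with a counterpart for regular rings. Write $\widehat{W}_n\Omega^q_A$ for the $p$-adic completion of $W_n\Omega^q_A$.

\begin{corollary}
Let $A$ be as in Theorem~\ref{main}, and let $q \geq 1$. The cokernel of the map of pro-abelian groups
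\[
\dlog[\zeta]\colon \bW_\bullet\Omega^{q-1}_A \to \widehat{W}_\bullet\Omega^q_A[p^v]
\]
is a quotient of $H^0(Y^\circ,\cV^{q-2}_\bullet)$. In particular, $\widehat{W}_\bullet\Omega^1_A[p^v]$ is generated by $\dlog[\zeta]$ as a pro-module over $W_\bullet(A)$.
\end{corollary}

\begin{proof}
By Corollary~\ref{amplitude}, the derived $p$-complete module $H^q(\WW_n(q)(A))$ is finitely generated modulo $p$. So it is finitely generated over the $p$-completion of $W_n(A)$, and it is $p$-adically complete. Applying Proposition~\ref{top row} modulo all powers of $p$, we identify it with $\widehat{W}_n\Omega^q_A$. The Bockstein is then a surjection
\[
H^{q-1}(\WW_n(q)(A)/p^v) \to \widehat{W}_n\Omega^q_A[p^v].
\]
The Bockstein of $\beta$ is $\{\zeta\}$, so this map sends $\beta\omega$ to $\dlog[\zeta]\cdot\omega$ for $\omega \in W_n\Omega^{q-1}_A$. By \eqref{R as cohomology} and the proof of Theorem~\ref{main}, the quotient of the source by the classes $\beta\omega$ is pro-isomorphic to $H^0(Y^\circ,\cV^{q-2}_\bullet)$. This is zero for $q=1$.
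\end{proof}

\end{document}
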